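\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thrm}{Theorem}[section]
\newtheorem{lem}[thrm]{Lemma}
\newtheorem{prop}[thrm]{Proposition}
\newtheorem{cor}[thrm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thrm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Ao}{\mathring{A}}
\newcommand{\heat}{(\partial_t-\Delta)}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title[Optimal pinching for mean curvature flow]{Optimal Pinching for Mean Curvature Flow of Higher Codimension in Hyperbolic Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a closed submanifold of dimension $n\geq4$ and any codimension in a hyperbolic space flows by mean curvature to a round point if it satisfies the optimal pinching condition $|A|^2\le\alpha(n,|H|,c)$. This was conjectured by Liu, Xu and Zhao for $n\ge3$ and proved by Lei and Xu for $n\geq6$. For $n=3$ we prove convergence under the condition $|A|^2+\frac15|R^\bot|\le\alpha(3,|H|,c)$, which settles the conjecture when the initial normal bundle is flat. In dimensions two and three our results also improve the Andrews--Baker constant in Euclidean space.
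\end{abstract}
\maketitle

\section{Introduction}

Let $\mathbb F^{n+d}(c)$ be the simply connected space form of curvature $c\le0$, and let $F_0:M^n\to\mathbb F^{n+d}(c)$ be an immersion of a closed manifold. All manifolds are assumed to be connected. The mean curvature flow starting from $F_0$ is the maximal solution $F:M\times[0,T)\to\mathbb F^{n+d}(c)$ of
\begin{equation}\label{MCF}
\frac{\partial}{\partial t}F=H,\qquad F(\cdot,0)=F_0,
\end{equation}
where $H$ is the mean curvature vector of $M_t=F(M,t)$. We write $A$ for the second fundamental form and $R^\bot$ for the normal curvature tensor. We ask which pointwise bounds on $A$ force $M_t$ to shrink to a round point.

For convex hypersurfaces this question goes back to Huisken \cite{H1,H2}. In arbitrary codimension, convergence to a round point under the condition
\begin{equation}\label{old}
|A|^2\leq\begin{cases}
\frac{4}{3n}|H|^2+\frac n2c, & n=2,3,\\[2pt]
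\frac1{n-1}|H|^2+2c, & n\ge4,
\end{cases}
\end{equation}
was proved by Andrews and Baker \cite{AB} for $c=0$ and $H\ne0$, and by Liu, Xu, Ye and Zhao \cite{LXYZ} for $c<0$. Baker \cite{Baker} treated the sphere. When $c<0$, the tubes about a geodesic in $\mathbb F^{n+1}(c)$ lie outside the region \eqref{old}. They satisfy $|A|^2=\alpha(n,|H|,c)$, where
\[
\alpha(n,|H|,c)=nc+\frac{n}{2(n-1)}|H|^2-\frac{n-2}{2(n-1)}\sqrt{|H|^4+4(n-1)c|H|^2}.
\]
Liu, Xu and Zhao conjectured that a complete submanifold of dimension $n\ge3$ in a hyperbolic space flows to a round point if
\begin{equation}\label{conj}
\sup_M\big(|A|^2-\alpha(n,|H|,c)\big)<0\quad\text{and}\quad |H|^2+n^2c>0;
\end{equation}
see \cite[Conjecture A]{LX}. Lei and Xu \cite{LX} proved this for $n\geq6$. For hypersurfaces it follows from the theorem of Andrews and Chen \cite{AC} on positive Ricci curvature. Baker and Nguyen \cite{BN} introduced pinching conditions containing the normal curvature for surfaces in $\mathbb R^4$, and Pu, Su and Xu \cite{PSX} carried them over to $\mathbb F^4(c)$. In Euclidean space, tensorial extensions of \eqref{old} were found recently by Chow \cite{Chow} for $n\ge10$ and by Nguyen and Vogiatzi \cite{NV} for $n\geq5$. Our main result is the following.

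\begin{thrm}\label{main}
Let $F_0:M^n\to\mathbb F^{n+d}(c)$, $c\le0$, be a closed submanifold with $|H|^2+n^2c>0$. Suppose that
\begin{equation}\label{pinch}
\begin{aligned}
|A|^2&\le\alpha(n,|H|,c) &&\text{if } n\ge4,\\
|A|^2+\tfrac15|R^\bot|&\le\alpha(3,|H|,c) &&\text{if } n=3,\\
|A|^2+\tfrac1{10}|R^\bot|&\le 2c+\tfrac{25}{21}|H|^2-\tfrac2{21}\sqrt{25|H|^4+84c|H|^2} &&\text{if } n=2.
\end{aligned}
\end{equation}
Then the flow \eqref{MCF} converges to a round point in finite time. In particular, $M$ is diffeomorphic to $\mathbb S^n$.
\end{thrm}

Here $|R^\bot|^2$ is the sum of the squares of all components of $R^\bot$ in orthonormal frames. Condition \eqref{pinch} is weaker than \eqref{old} in every dimension when $c<0$, and in dimensions two and three when $c=0$. We record two consequences.

\begin{cor}\label{cor-conj}
The conjecture of Liu, Xu and Zhao holds for all $n\ge4$. It holds for $n=3$ if the initial submanifold has flat normal bundle.
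\end{cor}

\begin{cor}\label{cor-lin}
Let $M^n$ be a closed submanifold of $\mathbb F^{n+d}(c)$, $c\le0$, with $H\ne0$ and
\[
|A|^2\le\begin{cases}
\frac{107}{154}|H|^2+\frac{12}{11}c, & n=2,\\[2pt]
\frac{17}{36}|H|^2+\frac53c, & n=3.
\end{cases}
\]
Then its mean curvature flow converges to a round point in finite time.
\end{cor}

For $n\ge3$ the function $\alpha$ cannot be increased near any value of $|H|$, even among closed hypersurfaces.

\begin{thrm}\label{sharp}
Let $n\ge3$, $c<0$, $H_0>n\sqrt{-c}$ and $\varepsilon>0$. There is a closed embedded hypersurface of $\mathbb F^{n+1}(c)$ whose mean curvature flow does not shrink to a point, and on which
\[
|H|^2+n^2c>0,\qquad |A|^2\le\alpha(n,|H|,c)+\varepsilon,
\]
with $|A|^2\le\alpha(n,|H|,c)$ wherever $\big||H|-H_0\big|\ge\varepsilon$.
\end{thrm}

\begin{remark}
We do not prove the conjecture for $n=3$ with arbitrary normal curvature. Remark \ref{obstacle} describes the obstacle. For $n=3$ and $c=0$, the constant $\frac{17}{36}$ lies halfway between the Andrews--Baker constant $\frac49$ and the value $\frac12$ of the cylinder. For $n=2$ we claim no optimality. The results stated in \cite{BN,PSX} allow a larger coefficient of $|H|^2$, but are restricted to codimension two.
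\end{remark}

The proof has two main ingredients. In \cite{LX} the gradient terms are controlled by $|\nabla A|^2\ge\frac3{n+2}|\nabla H|^2$, and this requires $n\ge6$. We use instead a refined Kato inequality (Lemma \ref{kato}; see \cite{CGH} for the general theory of such inequalities). For $n\le3$ the reaction terms also cause difficulty. There we follow the idea of \cite{BN} and add a multiple of $|R^\bot|$ to the pinching quantity. To do so we prove a sharp evolution inequality for $|R^\bot|$ in arbitrary codimension (Lemma \ref{evol}).

\section{Basic equations}

Tangent indices are denoted by $i,j,k$ and normal indices by $p,q,l$. In orthonormal frames, $A$ is a family of symmetric matrices $A_p$ with traces $H_p$ and traceless parts $\Ao_p$. Matrices carry the Hilbert--Schmidt norm. By the Ricci equation, $R^\bot$ is represented by the matrices $W_{pq}=[A_p,A_q]=[\Ao_p,\Ao_q]$. Put
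\[
u=|H|,\quad \Lambda=\frac{u^2}n,\quad r=|\Ao|^2,\quad w=|R^\bot|=|W|,\quad \sigma_{pq}=\ip{\Ao_p}{\Ao_q}.
\]
We work where $H\neq0$. Let $\nu=H/u$, and set
\[
P=|\Ao_\nu|^2,\qquad N=r-P,\qquad w_1^2=2\sum_q|[A_\nu,A_q]|^2=\frac2{u^2}|R^\bot H|^2\le w^2 .
\]
Let $\nabla_t$ be the time derivative compatible with the tangent and normal metrics, and let $D_p=\sum_q[A_q,[A_q,A_p]]$. By \cite{AB,Baker},
\begin{align}
(\nabla_t-\Delta)A_p&=\sum_q\ip{A_p}{A_q}A_q+D_p+2cH_pI-ncA_p,\label{eA}\\
\heat u^2&=-2|\nabla H|^2+2u^2(\Lambda+P+nc),\label{eu}\\
\heat r&=-2|\nabla\Ao|^2+2\big(|\sigma|^2+w^2+\Lambda P\big)-2ncr.\label{er}
\end{align}
Simons' identity takes the form
\begin{equation}\label{simons}
\begin{split}
\tfrac12\Delta r&=\ip{\Ao}{\nabla^2H}+|\nabla\Ao|^2+Z+ncr,\\
Z&=\Lambda r+u\sum_q\tr(\Ao_\nu\Ao_q^2)-|\sigma|^2-w^2 .
\end{split}
\end{equation}

We need some known matrix inequalities. For a family $X=(X_p)$ of symmetric matrices, write $W(X)_{pq}=[X_p,X_q]$. The DDVV inequality \cite{GT,Lu} and the inequality of Li and Li \cite{LL} state that
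\begin{equation}\label{ddvv}
|W(X)|\le|X|^2,\qquad \sum_{p,q}\ip{X_p}{X_q}^2+|W(X)|^2\le\tfrac32|X|^4 .
\end{equation}
For symmetric $X$ and any $Y$, diagonalizing $X$ shows that
\begin{equation}\label{comm}
\ip XY^2+|[X,Y]|^2\le2|X|^2|Y|^2 .
\end{equation}
Apply \eqref{ddvv} to the components of $\Ao$ orthogonal to $\nu$. Using \eqref{comm} or the Cauchy--Schwarz inequality for the mixed terms, we get, as in \cite{AB},
\begin{equation}\label{quartic}
|\sigma|^2+w^2\le r^2+2PN+\tfrac12N^2,\qquad |\sigma|^2+w^2-w_1^2\le r^2+\tfrac12N^2 .
\end{equation}
For traceless symmetric $X,Y$, the inequality of Santos \cite{Sa} (see also \cite[\S2]{LX}), applied in an eigenbasis of $Y$, gives
\begin{equation}\label{cubic}
|\tr(XY^2)|\le\frac{n-2}{\sqrt{n(n-1)}}|X||Y|^2 .
\end{equation}

In low dimensions we use three further estimates.

\begin{lem}\label{alg}
Let $n\le3$ and $r>0$. Then
\begin{gather}
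|\sigma|^2+w^2\le r^2+\tfrac12w^2,\label{a1}\\
N\ge\frac{w^2}{4r}+\frac{w^4}{16r^3},\label{a2}\\
2\sum_{p,q}\ip{A_p}{A_q}\ip{A_q}{D_p}+2\sum_p|D_p|^2\le(\Lambda+3r)w^2.\label{a3}
\end{gather}
\end{lem}

\begin{proof}
Choose the normal frame so that $\sigma$ is diagonal, with eigenvalues $\sigma_1\ge\sigma_2\ge\cdots$, and omit the indices with $\sigma_p=0$. Then $\Ao_p=\sqrt{\sigma_p}E_p$, where the $E_p$ are orthonormal. Put $\omega_{pq}=|[E_p,E_q]|^2$, so that $|W_{pq}|^2=\sigma_p\sigma_q\omega_{pq}$. By \eqref{comm}, $\omega_{pq}\le2$.

If $X$ is symmetric with eigenvalues $x_i$, the sum of $|[X,E]|^2$ over an orthonormal basis of symmetric matrices $E$ is $\sum_{i<j}(x_i-x_j)^2\le n|X|^2$. Hence
\begin{equation}\label{three}
\sum_q|[X,E_q]|^2\le3|X|^2 .
\end{equation}

Inequality \eqref{a1} follows from $w^2\le2\sum_{p\ne q}\sigma_p\sigma_q=2(r^2-|\sigma|^2)$.

For \eqref{a2}, normalize $r=1$ and put $N'=1-\sigma_1\le N$ and $\tau=N'-\sigma_2\geq\sigma_3$. If $N'\ge\frac13$, the claim follows from $w\le1$. Otherwise $\sigma_1\ge2N'$. Since $\omega_{12}\le2$ and $\sum_q\omega_{1q}\le3$,
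\[
\tfrac12w^2\le\sigma_1(2\sigma_2+\sigma_3)+\big(N'^2-\sigma_2^2\big)\le\sigma_1(2N'-\tau)+2N'\tau\le2\sigma_1N'.
\]
Thus $N'\ge\frac14w^2+N'^2\ge\frac14w^2+\frac1{16}w^4$.

For \eqref{a3}, note that $\ip{A_q}{D_p}=\sum_l\ip{W_{ql}}{W_{pl}}$ and $\ip{A_p}{A_q}=\sigma_{pq}+H_pH_q/n$. So the first sum in \eqref{a3} equals
\begin{equation}\label{first}
\Lambda w_1^2+\sum_{p,q}(\sigma_p+\sigma_q)|W_{pq}|^2 .
\end{equation}
The operators $S_q=[E_q,[E_q,\cdot\,]]$ on symmetric matrices are self-adjoint and nonnegative. They satisfy $S_q\le2$ by \eqref{comm}, and $S_q+S_l\le3$ for $q\ne l$ by \eqref{three}. Therefore $|S_qE_p|^2\le2\omega_{pq}$, and for $q\ne l$,
\[
\ip{S_qE_p}{S_lE_p}\le\tfrac14|(S_q+S_l)E_p|^2\le\tfrac34(\omega_{pq}+\omega_{pl}).
\]
Since $D_p=\sqrt{\sigma_p}\sum_{q\ne p}\sigma_qS_qE_p$, it follows that
\[
2\sum_p|D_p|^2\le2\sum_{p,q}(\sigma_p+\sigma_q)|W_{pq}|^2+3\sum_{p,q}(r-\sigma_p-\sigma_q)|W_{pq}|^2 .
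\]
Adding \eqref{first} gives \eqref{a3}.
\end{proof}

From now on we fix the constants
\begin{equation}\label{const}
(\beta_n,\gamma)=\begin{cases}(\frac43,\frac1{10}),&n=2,\\ (1,\frac15),&n=3,\\ (n-2,0),&n\ge4,\end{cases}
\qquad \kappa=\frac{2(n-1)}{n(n+2)},\qquad \kappa'=(1-\gamma)\kappa,
\end{equation}
and define $v\ge0$ by
\[
v^2=r+\gamma w .
\]
Let $J=W/w$ where $w>0$, and $J=0$ elsewhere. On normal-valued traceless symmetric tensors, consider the quadratic form
\[
Q(X)=|X|^2+\gamma\ip J{W(X)} .
\]
We denote its polarization by $Q$ as well, and we sum over any additional tangent index. By \eqref{ddvv},
\[
Q(X)\ge(1-\gamma)|X|^2,\qquad Q(\Ao)=v^2,\qquad r\le v^2\le(1+\gamma)r .
\]
The function $v$ is a norm of $\Ao$, because it is the maximum of the Euclidean norms obtained by letting $J$ range over the unit ball. In particular $v$ is locally Lipschitz, and $v\nabla_kv=Q(\Ao,\nabla_k\Ao)$ almost everywhere. Differential inequalities involving $v$ are understood in the sense of distributions.

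\begin{lem}\label{evol}
Along the flow,
\[
\heat v^2\le-2Q(\nabla\Ao)+2\mathcal R-2ncv^2,
\]
where $\mathcal R=|\sigma|^2+w^2+\Lambda P+\frac\gamma2(\Lambda+3r)w$.
\end{lem}

\begin{proof}
For $n\ge4$ this is \eqref{er}. Let $n\le3$. Every symmetric matrix $X$ satisfies $\sum_q\ip{W_{pq}}{[X,A_q]}=\ip X{D_p}$. Hence \eqref{eA} and \eqref{a3} give
\[
\ip W{(\nabla_t-\Delta)W}\le-2\sum_k\ip W{W(\nabla_k\Ao)}+(\Lambda+3r-2nc)w^2 .
\]
The function $w_\delta=\sqrt{w^2+\delta^2}$ satisfies $\heat w_\delta\le w_\delta^{-1}\ip W{(\nabla_t-\Delta)W}$. Letting $\delta\to0$ and using dominated convergence, we obtain
\[
\heat w\le-2\sum_k\ip J{W(\nabla_k\Ao)}+(\Lambda+3r-2nc)w .
\]
Multiply this by $\gamma$ and add \eqref{er}.
\end{proof}

\begin{lem}\label{kato}
We have $|\nabla\Ao|^2\ge\kappa|\nabla H|^2$ and $Q(\nabla\Ao)\ge\kappa'|\nabla H|^2$. Moreover, for $0\le\mu<\kappa'$, almost everywhere
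\[
Q(\nabla\Ao)-\mu|\nabla H|^2\ge a|\nabla v|^2,\qquad\text{where}\quad \frac1a=1+\frac n{n-1}\cdot\frac{\mu}{1-\mu/\kappa'} .
\]
\end{lem}

\begin{proof}
For normal-valued tensors $X_{kij}$ that are symmetric and traceless in $i,j$, put $(LX)_j=\frac n{n-1}\sum_kX_{kkj}$. The Codazzi equation gives $L\nabla\Ao=\nabla H$. The adjoint of the contraction $X\mapsto\sum_kX_{kkj}$ is
\[
\eta\mapsto\tfrac12(\delta_{ki}\eta_j+\delta_{kj}\eta_i)-\tfrac1n\delta_{ij}\eta_k,
\]
which multiplies squared norms by $\frac{(n+2)(n-1)}{2n}$. Thus $|LX|^2\le|X|^2/\kappa\le Q(X)/\kappa'$. This proves the first two inequalities, and also the third at points where $\nabla v=0$.

Since $\nabla v=0$ almost everywhere on $\{v=0\}$, we may now assume $v>0$. Put $X=\nabla\Ao$ and $Y=v^{-1}\nabla v\otimes\Ao$. Then $Q(X,Y)=Q(Y)=|\nabla v|^2$. A traceless symmetric matrix $E$ has operator norm at most $\sqrt{(n-1)/n}\,|E|$, and $r\le v^2$. Therefore $|LY|^2\le\frac n{n-1}|\nabla v|^2$.

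Let $S=L^*L$, where the adjoint is taken with respect to $Q$. Its eigenvalues lie in $[0,1/\kappa']$, so
\[
(1-\mu S)^{-1}\le1+\frac{\mu}{1-\mu/\kappa'}\,S .
\]
By the Cauchy--Schwarz inequality,
\[
|\nabla v|^4\le Q\big((1-\mu S)X,X\big)\,Q\big((1-\mu S)^{-1}Y,Y\big)\le\big(Q(X)-\mu|\nabla H|^2\big)\frac{|\nabla v|^2}a .\qedhere
\]
\end{proof}

\section{Preserved curvature pinching conditions}

For a parameter $\beta\ge\beta_n$ put
\[
s^2=\frac1{n(1+\beta)},\qquad b=su,\qquad\text{so that}\quad\Lambda=(1+\beta)b^2 .
\]
When $u^2+n^2c>0$, let $\varphi=\varphi_\beta(u)$ be the positive root of
\begin{equation}\label{phi}
\varphi^2+\beta b\varphi=\Lambda+nc .
\end{equation}
Then $\varphi\le b$, and
\[
\varphi^2=\Big(1+\beta+\frac{\beta^2}2\Big)b^2+nc-\beta b\sqrt{\Big(1+\frac\beta2\Big)^2b^2+nc}\,.
\]
Substituting \eqref{const}, we see that \eqref{pinch} is exactly the inequality $v\le\varphi_{\beta_n}(u)$.

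Introduce
\[
\xi=\frac\varphi b\in(0,1],\quad m_1=2+2\beta-\beta\xi,\quad m_2=2+2\beta+2\xi,\quad z=\frac{\beta(1-\xi)^2}{2\xi+\beta},
\]
and note that $1-z=\xi m_1/(2\xi+\beta)>0$. Differentiating \eqref{phi} with respect to $u$, we find
\begin{equation}\label{mu}
\varphi'=\frac{s\,m_1}{2\xi+\beta},\qquad \mu:=\frac{\varphi\varphi'}u=s^2(1-z).
\end{equation}
Moreover $u\xi'=(1-\xi)m_2/(2\xi+\beta)$ and $dz/d\xi=-\beta(1-\xi)m_2/(2\xi+\beta)^2$. Hence
\begin{equation}\label{a0}
u\mu'=a_0\varphi'^2,\qquad\text{where}\quad a_0=\frac{z\,m_2^2}{m_1^2}.
\end{equation}
By \eqref{phi}, $\Lambda+\varphi^2-nc=m_1b^2$ and $\Lambda+\varphi^2+nc=\xi(2\xi+\beta)b^2$. This gives the identity
\begin{equation}\label{ode}
\varphi^2(\Lambda+\varphi^2-nc)=\mu u^2(\Lambda+\varphi^2+nc),
\end{equation}
which for $\beta=n-2$ appears in \cite{LX}.

The next two lemmas control the gradient terms and the reaction terms, respectively.

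\begin{lem}\label{grad}
We have $0<\mu\le s^2<\kappa'$. For this $\mu$, the number $a$ of Lemma \ref{kato} satisfies $a>a_0$.
\end{lem}

\begin{proof}
Put $k_1=\frac{n+2}{2(1-\gamma)}$ and $k_2=(n-1)(1+\beta)$. The inequality $s^2<\kappa'$ is equivalent to $k_1<k_2$. This holds because $\frac{20}9<\frac73$, $\frac{25}8<4$, and $\frac{n+2}2<(n-1)^2$ for $n\ge4$. By \eqref{mu},
\[
\frac1a=1+\frac{1-z}{k_2-k_1+k_1z}.
\]
We must show that $z/a<m_1^2/m_2^2$, which is equivalent to
\begin{equation}\label{need}
\frac{1-m_1^2/m_2^2}{1-z}+\frac z{k_2-k_1+k_1z}<1 .
\end{equation}
We have $m_2-m_1=(2+\beta)\xi$, $m_2=(2+\beta)+(2\xi+\beta)$ and $m_1\ge2+\beta$. So the first term of \eqref{need} equals
\[
\frac{(2+\beta)(2\xi+\beta)}{m_2^2}\cdot\frac{m_1+m_2}{m_1}\le\frac14\Big(2+\frac{(2+\beta)\xi}{m_1}\Big)\le\frac{2+\xi}4 .
\]
If $n\ge3$, the second term is less than $1/k_2\le\frac14$, and \eqref{need} follows.

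If $n=2$, then $k_2-k_1=\beta-\frac{11}9$. For fixed $\xi<1$, the quotient $(\beta-\frac{11}9)/z$ increases with $\beta$, so it suffices to take $\beta=\frac43$. With $x=1-\xi$, the second term is then $18x^2/(5-3x+40x^2)$. It is less than $(1+x)/4$ exactly when $40x^3-35x^2+2x+5>0$. This is true for $x\ge0$, since the minimum of $40x^3-35x^2$ is attained at $x=\frac7{12}$ and exceeds $-4$.
\end{proof}

\begin{lem}\label{react}
Let $\Gamma=\beta N+\frac12(\beta-1)\gamma w$. Then
\[
\mathcal D:=v^4+v^2\Gamma-|\sigma|^2-w^2-\tfrac32\gamma rw\ge0,
\]
with equality only if $N=0$.
\end{lem}

\begin{proof}
We may assume $r=1$ and $\beta=\beta_n$. If $n\ge4$, then $\beta\ge2$, and \eqref{quartic} gives $\mathcal D\ge2N-2PN-\frac12N^2=\frac32N^2$.

If $n\le3$, then \eqref{a1} gives
\[
\mathcal D\ge(1+\gamma w)\Gamma+\tfrac12\gamma w-\big(\tfrac12-\gamma^2\big)w^2 .
\]
For $w=0$ the right side is $\beta N$. For $w>0$ we insert \eqref{a2} and obtain
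\begin{align*}
\mathcal D&\ge\frac w{400}\,g_3(w),& g_3(w)&=40-84w+20w^2+25w^3+5w^4 &&(n=3),\\
\mathcal D&\ge\frac w{600}\,g_2(w),& g_2(w)&=40-93w+20w^2+50w^3+5w^4 &&(n=2).
\end{align*}
On $[0,\infty)$ both polynomials satisfy $g''\ge40$, and hence $g\ge g(w_0)-g'(w_0)^2/80$ for every $w_0\ge0$. The values
\[
g_3(\tfrac34)=\tfrac{97}{256},\quad g_3'(\tfrac34)=-\tfrac{27}8,\qquad g_2(\tfrac23)=\tfrac{218}{81},\quad g_2'(\tfrac23)=\tfrac{169}{27}
\]
show that $g_3$ and $g_2$ are positive there.
\end{proof}

Since $v^2-P=N+\gamma w$, the definitions of $\mathcal R$ and $\mathcal D$ give
\begin{equation}\label{Rid}
\mathcal R=v^2(\Lambda+v^2)-b^2(v^2-P)+(v^2-b^2)\Gamma-\mathcal D .
\end{equation}

\begin{prop}\label{preserved}
Let $\beta\ge\beta_n$. Suppose that $u^2+n^2c>0$ and $v\le\varphi_\beta(u)$ at a time $t_0$. Then $u^2+n^2c>0$ and $v<\varphi_\beta(u)$ at all times $t\in(t_0,T)$.
\end{prop}

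\begin{proof}
Let $[t_0,t_1)$ be the maximal interval on which $u^2+n^2c>0$ everywhere, and put $U=v^2-\varphi^2$. We first work on a compact subinterval, on which the positive constants $C$ and $\delta$ may depend.

By \eqref{eu}, \eqref{mu} and \eqref{a0},
\[
\heat\varphi^2=-2\mu|\nabla H|^2-2a_0|\nabla\varphi|^2+2\mu u^2(\Lambda+P+nc).
\]
Put $B=Q(\nabla\Ao)-\mu|\nabla H|^2$. Lemma \ref{evol} gives
\[
\tfrac12\heat U\le-\big(B-a_0|\nabla\varphi|^2\big)+\mathcal R-ncv^2-\mu u^2(\Lambda+P+nc).
\]
By Lemmas \ref{kato} and \ref{grad}, we have $B\ge\delta|\nabla\Ao|^2$, $B\ge a|\nabla v|^2$ and $a>a_0$. Since $v-\varphi=U/(v+\varphi)$ and $\varphi>0$, it follows that
\begin{align*}
B-a_0|\nabla\varphi|^2&\ge\Big(1-\frac{a_0}a\Big)B+a_0\big(|\nabla v|^2-|\nabla\varphi|^2\big)\\
&\ge\delta|\nabla\Ao|^2-C(|\nabla U|+|U|).
\end{align*}
For the remaining terms we use \eqref{Rid}, together with $\mu u^2\le b^2$, $P\le v^2$, $\Gamma\ge0$ and $\varphi\le b$. We obtain
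\begin{multline*}
\mathcal R-ncv^2-\mu u^2(\Lambda+P+nc)\\
\le v^2(\Lambda+v^2-nc)-\mu u^2(\Lambda+v^2+nc)+\Gamma U-\mathcal D\le C|U|-\mathcal D,
\end{multline*}
where the last step is \eqref{ode}. Altogether,
\begin{equation}\label{eU}
\heat U\le C(|\nabla U|+|U|)-2\delta|\nabla\Ao|^2-2\mathcal D .
\end{equation}
The weak maximum principle gives $U\le0$ on $[t_0,t_1)$.

Next we show that $t_1=T$. Let $\psi=u^2+n^2c$ and $\tilde\psi=\psi-r/\kappa$. By \eqref{phi} and $\varphi\le b$, we have $r\le\varphi^2\le s^2\psi$. Hence $\psi\ge\tilde\psi\ge(1-s^2/\kappa)\psi$, where $s^2<\kappa$. If $t_1<T$, the curvature is bounded on $[t_0,t_1]$. Then \eqref{eu}, \eqref{er} and Lemma \ref{kato} give
\[
\heat\tilde\psi\ge-Cr\ge-C'\tilde\psi\qquad\text{on }[t_0,t_1).
\]
So $\psi$ has a positive lower bound up to time $t_1$, contradicting the choice of $t_1$.

Finally, suppose that $U$ vanishes at some point at a time $t_2>t_0$. By the strong maximum principle for weak subsolutions \cite[Chapter VI]{Lieb}, $U\equiv0$ on $M\times[t_0,t_2]$. Then \eqref{eU} and Lemmas \ref{kato} and \ref{react} yield $\nabla A=0$ and $N=0$. Thus $A=A_\nu\otimes\nu$. In terms of the eigenvalues $\lambda_i$ of $A_\nu$, identity \eqref{simons} becomes
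\[
\sum_{i<j}(\lambda_i\lambda_j+c)(\lambda_i-\lambda_j)^2=0 .
\]
Consider a point of $M_{t_2}$ farthest from a fixed point of the ambient space. There the inward radial direction $\eta$ is normal, and $\ip\nu\eta A_\nu=A_\eta>\sqrt{-c}\,I$. Hence $\lambda_i\lambda_j+c>0$ for all $i,j$, and so $v=0$ at that point. This contradicts $v=\varphi>0$.
\end{proof}

Assume now that $F_0$ satisfies the hypotheses of Theorem \ref{main}, and fix $t_0\in(0,T)$. By Proposition \ref{preserved} and compactness, there is $\beta>\beta_n$ such that $v\le\varphi_\beta(u)$ at time $t_0$. We fix this $\beta$. A second application of the proposition gives
\begin{equation}\label{uniform}
u>0,\qquad v\le b=su\quad\text{on }M\times[t_0,T),\qquad s^2<\frac1{n(1+\beta_n)} .
\end{equation}

\section{An integral estimate for $\Ao$ along the flow}

The maximal time $T$ is finite, and $\max|A|$ is unbounded as $t\to T$; see \cite{AB,LXYZ,LX}. We now adapt Huisken's integral method \cite{H1} to the function $f=v^2/u^2$, which is less than $1$ by \eqref{uniform}. In this section $C$ and $\delta$ denote positive constants that depend only on $n$, $c$ and $\beta$.

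\begin{thrm}\label{Lp}
For sufficiently large $p$, the integral $E(t)=\int_{M_t}f^pu^{n+1}d\mu_t$ is bounded on $[t_0,T)$.
\end{thrm}

The proof uses Simons' identity, supplemented by the Ricci identity for $H$.

\begin{lem}\label{Z}
Under \eqref{uniform}, we have $Z+w_1^2\ge\delta u^2r$.
\end{lem}

\begin{proof}
Let $b_0=u/\sqrt{n(n-1)}$. By \eqref{simons}, \eqref{quartic} and \eqref{cubic},
\[
Z+w_1^2\ge r\Big((n-1)b_0^2-(n-2)b_0\sqrt P-r-\tfrac12N\Big).
\]
For $n\ge3$ we use $2b_0\sqrt P\le b_0^2+P$. The right side is then at least $\frac n2r(b_0^2-r)$, and $r\le s^2u^2$ with $s^2<\frac1{n(n-1)}$. For $n=2$ the right side is at least $r(\frac12u^2-\frac32r)$, and $r\le\frac3{14}u^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Lp}]
For $p\ge2$ put
\begin{gather*}
I_1=\int_{M_t}f^{p-2}u^{n+1}|\nabla f|^2d\mu_t,\qquad I_2=\int_{M_t}f^{p-1}u^{n-1}|\nabla A|^2d\mu_t,\\
I_3=\int_{M_t}f^pu^{n+3}d\mu_t .
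\end{gather*}
With the convention $R^\bot_{ij}H=\nabla_i\nabla_jH-\nabla_j\nabla_iH$, we have
\[
w_1^2=\frac4{u^2}\sum_{i,j}\ip{R^\bot_{ij}H}{\nabla_i\nabla_jH}.
\]
So \eqref{simons} and Lemma \ref{Z} give
\[
\delta u^2r\le\tfrac12\Delta r+\ip V{\nabla^2H}-ncr,\qquad\text{where}\quad V_{ij}=\frac4{u^2}R^\bot_{ij}H-\Ao_{ij}.
\]
Since $R^\bot$ is quadratic in $\Ao$ and $|\Ao|\le\sqrt f\,u$, we have
\[
|V|\le C\sqrt f\,u,\qquad|\nabla V|\le C|\nabla A|,\qquad|\nabla r|\le2\sqrt f\,u|\nabla A| .
\]
Multiply the inequality for $\delta u^2r$ by $f^{p-1}u^{n-1}$ and integrate by parts. Using $r\le fu^2\le2r$, we obtain
\begin{equation}\label{poincare}
I_3\le C\big(p\sqrt{I_1I_2}+I_2+E\big).
\end{equation}

Next, since $v\le b$, identity \eqref{Rid} gives
\[
\mathcal R\le v^2(\Lambda+v^2)-v^2(v^2-P)=v^2(\Lambda+P).
\]
Since $f\le s^2<\kappa'$, Lemma \ref{kato} gives $Q(\nabla\Ao)-f|\nabla H|^2\ge\delta|\nabla A|^2$. Hence, by Lemma \ref{evol} and \eqref{eu},
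\[
\heat f\le\frac4u\ip{\nabla u}{\nabla f}-\frac{2\delta}{u^2}|\nabla A|^2-4ncf .
\]
Also $\heat u^{n+1}\le Cu^{n+3}$ by \eqref{eu}, and $\partial_td\mu_t=-u^2d\mu_t$. Therefore, for almost every $t$,
\[
E'\le-p(p-1)I_1-2\delta pI_2+Cp\sqrt{I_1I_2}+CI_3+CpE .
\]
We insert \eqref{poincare} and use $Cp\sqrt{I_1I_2}\le p(p-1)I_1+C^2I_2$. This gives
\[
E'\le(C-2\delta p)I_2+CpE .
\]
For large $p$ the first term is nonpositive. Since $T<\infty$, the theorem follows.
\end{proof}

\section{A gradient estimate along a sequence of times}

By \eqref{uniform}, $|A|\le u$, so $u$ is unbounded. Choose times $t_j\to T$ such that
\[
L_j:=\max_{M_{t_j}}u=\max_{M\times[t_0,t_j]}u\to\infty .
\]

\begin{thrm}\label{gradH}
As $j\to\infty$, we have $\max_{M_{t_j}}|\Ao|=o(L_j)$ and $\max_{M_{t_j}}|\nabla H|=o(L_j^2)$.
\end{thrm}

\begin{proof}
For large $j$ we have $|A|\le L_j$ on $[t_j-L_j^{-2},t_j]$. The standard derivative estimates \cite{AB,Baker} then give $|\nabla A|\le CL_j^2$ and $|\nabla^2A|\le CL_j^3$ on $M_{t_j}$.

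Suppose that, along a subsequence, $|\Ao|\ge2\eta L_j$ at some point of $M_{t_j}$, where $\eta>0$ is fixed. Then $u\ge|\Ao|\ge\eta L_j$ and $f\ge\eta^2$ on an intrinsic ball of radius $\eta'/L_j$, with $\eta'>0$ independent of $j$. Because $|A|\le L_j$, the submanifold is a graph with small gradient at this scale. So the volume of the ball is at least a fixed multiple of $L_j^{-n}$. Hence $E(t_j)$ is at least a fixed multiple of $L_j$, contradicting Theorem \ref{Lp}. This proves the first assertion.

Taylor's formula along geodesics, in parallel frames, gives
\[
\max|\nabla\Ao|^2\le C\max|\Ao|\,\max|\nabla^2\Ao|=o(L_j^4).
\]
The second assertion now follows from Lemma \ref{kato}.
\end{proof}

\section{Convergence and optimality}

\begin{proof}[Proof of Theorem \ref{main}]
Choose $x_j\in M_{t_j}$ with $u(x_j)=L_j$. By Theorem \ref{gradH}, on the intrinsic ball of radius $2\pi n/L_j$ about $x_j$ we have $u=(1+o(1))L_j$ and $|\Ao|=o(L_j)$. By the Gauss equation, the sectional curvatures on this ball are $(1+o(1))L_j^2/n^2$. Myers' argument shows that the ball is all of $M$ when $j$ is large. Thus, uniformly on $M_{t_j}$,
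\[
|H|\to\infty,\qquad\frac{|A|^2}{|H|^2}\to\frac1n .
\]
In particular, $M_{t_j}$ satisfies \eqref{old} strictly for large $j$. By \cite[Theorem 1.1]{LXYZ} if $c<0$, and by \cite{AB} if $c=0$, the flow starting from $M_{t_j}$ converges to a round point in finite time.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-conj}]
Take $\beta=n-2$ in \eqref{phi}. Under \eqref{conj} we have $r<\varphi^2$. As in \cite{SX}, the Gauss equation gives
\[
\mathrm{Ric}\ge\frac{n-1}n\big(\Lambda+nc-\beta b\sqrt r-r\big)\ge\frac{n-1}n(\varphi^2-r)=\frac{n-1}n\big(\alpha-|A|^2\big).
\]
So $M$ is compact by Myers' theorem, and Theorem \ref{main} applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-lin}]
Take $\beta=\beta_n$. Inserting $2b\varphi\le b^2+\varphi^2$ in \eqref{phi}, we get
\begin{equation}\label{linear}
\varphi^2\ge b^2+\frac{2nc}{2+\beta}.
\end{equation}
The hypothesis says precisely that $(1+\gamma)r$ is at most the right side of \eqref{linear}. It implies $u^2+n^2c>0$. Since $v^2\le(1+\gamma)r$, condition \eqref{pinch} holds.
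\end{proof}

For $n\ge4$, inequality \eqref{linear} reads $\alpha\ge\frac1{n-1}|H|^2+2c$, and it is strict when $c<0$. For $n=2,3$, condition \eqref{old} forces $u^2\ge-\frac32n^2c$, and one checks directly that it then implies the hypothesis of Corollary \ref{cor-lin}. This justifies the comparison with \eqref{old} made in the introduction.

\begin{proof}[Proof of Theorem \ref{sharp}]
Let $c=-1$. In the hyperboloid model, consider a hypersurface of revolution
\[
X=(X_0,X_1,Y)=(\cosh R\cosh x,\ \cosh R\sinh x,\ \rho\,\omega),\qquad\rho=\sinh R,\quad\omega\in\mathbb S^{n-1},
\]
whose profile curve is parametrized by arc length $\tau$. A positive function $\rho(\tau)$ with $|\rho'|<1$ determines such a hypersurface through $x(0)=0$ and $x'=\sqrt{1-R'^2}/\cosh R>0$. Its principal curvatures are $\lambda$, with multiplicity $n-1$, and $\tilde\lambda$, where
\[
\lambda^2=1+\frac{1-\rho'^2}{\rho^2},\qquad\lambda\tilde\lambda=1-\frac{\rho''}\rho .
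\]
Suppose that
\begin{equation}\label{concave}
0\le-\rho\rho''\le1-\rho'^2 .
\end{equation}
Then $\lambda>1$ and $1/\lambda\le\tilde\lambda\le\lambda$, so $u>n$. With $\beta=n-2$, a direct computation gives
\[
\Lambda-n-r-\beta b\sqrt r=n(\lambda\tilde\lambda-1)\ge0 .
\]
By \eqref{phi}, this means that $|A|^2\le\alpha$. Constant functions $\rho$ give equality, and they realize every value $u>n$. Let $\rho_0=\sinh R_0$ be the constant with $u=H_0$.

We construct an even function $\rho$ with $\rho(0)=\rho_0$. Fix a small $\delta>0$. On $[0,1]$ take $0\le\rho''\le\delta$, with $\rho''=0$ near $1$ and $\rho'(1)>0$. Continue linearly up to a large value $\tau_1$. After that, write $\rho'=\cos\vartheta$ and solve $\vartheta'=\chi\sin\vartheta/\rho$, where $\chi(\tau)$ increases smoothly from $0$ to $1$ on a short interval. Once $\chi=1$, the quotient $\sin\vartheta/\rho$ is constant, and the hypersurface closes up as part of a geodesic sphere.

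Condition \eqref{concave} holds for $|\tau|\ge1$. For $|\tau|\le1$, the curvatures differ by $O(\delta)$ from those of the tube $\rho=\rho_0$. So for small $\delta$ we obtain a closed embedded hypersurface $M_0$ with the required curvature bounds. On the linear part both $R$ and $x$ tend to infinity. Hence $M_0$ encloses an arbitrarily large geodesic ball if $\tau_1$ is large.

It remains to bound $T$ independently of $\tau_1$. For $\tau\ge0$ we have $\rho'\le\delta$, so $dR/dx\le1$ and $R\le R_0+|x|$. Thus $\cosh^2R\le KX_0$ on $M_0$, where $K=2e^{R_0}$. Along the flow, $\heat X=-nX$, and rotational symmetry gives $|\nabla Y|^2\ge n-1$. Therefore
\[
e^{2nt}\Big(|Y|^2+\frac{n-1}n\Big)-Ke^{nt}X_0
\]
is a subsolution of the heat equation. It is nonpositive at $t=0$, and so remains nonpositive. Each $M_t$ is connected and symmetric under $x\mapsto-x$, so it meets $\{x=0\}$. At such a point $X_0=\cosh R\geq 1$ and $|Y|^2+\frac{n-1}n\ge\frac12\cosh^2R$. Hence $e^{nT}\le2K$.

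A geodesic sphere of radius $R_1$ exists until time $\frac1n\log\cosh R_1$. Choose $\tau_1$ so that $M_0$ encloses such a sphere with $\cosh R_1>2K$. By the avoidance principle, $M_t$ encloses a fixed ball for all $t<T$. It therefore does not shrink to a point.
\end{proof}

\begin{remark}\label{obstacle}
We explain why the term $|R^\bot|$ appears when $n=3$. Let $c=0$ and
\[
A_1=\begin{pmatrix}1-y&0&0\\0&1+y&0\\0&0&1\end{pmatrix},\qquad A_2=\begin{pmatrix}0&x&0\\x&0&0\\0&0&0\end{pmatrix}.
\]
For these tensors, \eqref{a1} and \eqref{a3} are equalities. If $y^2=9x^2$, then $N=\frac1{10}r$ and $w=\frac35r$, and the quantity $\mathcal D$ with $\beta=1$ is negative for every $\gamma\in[0,\frac16]$. So the coefficient $\frac15$ cannot be lowered to $\frac16$ in our argument.

The difficulty is not specific to our choice of pinching function. Up to scaling and a change of time, the reaction ODE of \eqref{eA} preserves this family of tensors and reads
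\[
x'=x(2x^2+2y^2-3),\qquad y'=4x^2y .
\]
It has the first integral $(y^2-x^2+\frac32)/y$. The solution with $y=\frac35$ and $x^2=\frac38$ starts in the open cone $|A|^2<\frac12|H|^2$. It reaches $y=1$, $x^2=\frac1{40}$, where the Ricci tensor has a negative eigenvalue. This is not a counterexample to the conjecture, since it concerns only the ODE. It suggests that the remaining case requires more than a maximum principle for a function of $A$ alone.
\end{remark}

\end{document}
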